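\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\renewcommand\emptyset{\varnothing}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}_{\max}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tconv}{\operatorname{tconv}}
\newcommand\Def[1]{\textbf{#1}}

\title{Tropical Carath\'eodory without Basis Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Loho--Sanyal (2019) proved a tropical counterpart of the matroid
    Carath\'eodory theorem of Kalai--Meshulam (2005) by a sequence of basis
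    exchanges. We give a simpler, self-contained proof: a sector that contains
    no basis is met by all bases, and the other sectors can be met greedily.
    The only property of matroids that enters is the augmentation axiom. The
    argument also describes all configurations to which the theorem applies.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The starting point for this note is B\'ar\'any's Colorful Carath\'eodory
Theorem.

\begin{theorem}[{\cite[Thm.~2.1]{Barany}}]\label{thm:Barany}
    If each of $d+1$ finite subsets of $\RR^d$ has the origin in its convex
    hull, then one point can be selected from each subset so that the origin
    lies in the convex hull of the selected points.
\end{theorem}

Kalai and Meshulam~\cite[Cor.~1.4]{KM} showed that the admissible selections
may be governed by an arbitrary matroid; see~\cite{Holmsen,BKZ} for further
developments in classical convexity. Recall that a \Def{matroid} $M=(E,\Ind)$
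is a family $\Ind$ of subsets of a finite set $E$, called \Def{independent},
that contains $\emptyset$, is closed under subsets, and obeys the
\Def{augmentation axiom}: an independent set can be enlarged to an independent
set by adding a suitable element of any larger independent set. The
\Def{rank} $\rho(A)$ is the largest size of an independent subset of $A$. The
\Def{bases} are the maximal independent sets, and they all have size
$\rho(E)$. The \Def{cocircuits} are the minimal sets that meet every basis or,
equivalently, the circuits of the dual matroid; see~\cite{Oxley}.

Tropical convexity takes place over $\TT = \RR\cup\{-\infty\}$, with $\max$ as
addition and $+$ as multiplication. For a map $V : E\to\TT^d$ with coordinates
$V_1,\dots,V_d$ and for $S\subseteq E$, the \Def{tropical convex hull}
$\tconv(V(S))$ consists of the points $x$ of the form
\[
    x_i \ = \ \max_{e\in S}\,\bigl(\lambda_e + V_i(e)\bigr)
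    \quad\text{for } i=1,\dots,d,
    \qquad\text{where } \lambda_e\in\TT \text{ and } \max_{e\in S}\lambda_e=0 .
\]
Gaubert and Meunier~\cite{GM} transferred Theorem~\ref{thm:Barany} to this
setting. The main result of Loho and Sanyal does the same for the theorem of
Kalai and Meshulam.

\begin{theorem}[{\cite[Thm.~1.3]{LS}}]\label{thm:main}
    Let $M$ be a matroid of rank at least $d+1$ on $E$, and suppose that
    $V:E\to\TT^d$ satisfies
    \begin{equation}\label{eq:BC}
        0\in\tconv(V(B\cup C))
        \quad\text{whenever $B$ is a basis and $C$ is a cocircuit.}
    \end{equation}
    Then $0\in\tconv(V(B_0))$ for some basis $B_0$.
\end{theorem}

The statement in~\cite{LS} does not mention the rank, which is taken to be
$d+1$ in Section~2.1 of that paper. The bound cannot be omitted, as the
statement fails in every smaller rank; see Example~\ref{ex:rank}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
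in~\cite[Sect.~2.2]{LS}. Like ours, it starts from the standard fact that the
origin lies in a tropical convex hull precisely when the points meet each of
$d+1$ sectors. It then improves an arbitrary basis step by step. The pigeonhole
principle locates a redundant element, condition~\eqref{eq:BC} is applied to
its fundamental cocircuit, a lemma of Dawson justifies an exchange, and the
number of sectors met goes up.

Our observation is that~\eqref{eq:BC} can be read one sector at a time, before
any element is chosen: \emph{each sector contains a basis or meets every
basis}. After that, the augmentation axiom finishes the proof and no choice is
ever revised. The redundant element, the fundamental cocircuits, the exchange
lemma and the measure of progress all disappear. Choosing one point per sector
is the idea behind the proof of Gaubert and Meunier~\cite[Sect.~2]{GM}; the
observation is what makes it available under~\eqref{eq:BC}.

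The complete proof is in Sections~\ref{sub:sectors} and~\ref{sub:greedy}, and
it relies on no outside result. Section~\ref{sub:rank} discusses the role of
the rank, and Section~\ref{sec:end} records two by-products and a question.

\section{Matroids and sectors}\label{sec:proof}

\subsection{Sectors}\label{sub:sectors}

For $e\in E$ put $V_{d+1}(e):=0$, and let $m(e)\in\RR$ be the largest of
$V_1(e),\dots,V_{d+1}(e)$. The \Def{sectors} of $V$ are the sets
\[
    A_i \ := \ \{\, e\in E : V_i(e)=m(e) \,\}
    \qquad\text{for } i=1,\dots,d+1 .
\]
The following criterion is well known. We include the usual proof.

\begin{lemma}[{\cite[Prop.~9]{DS}, \cite[Lemma~28]{JL}}]\label{lem:sectors}
    A set $S\subseteq E$ satisfies $0\in\tconv(V(S))$ if and only if it meets
    every sector.
\end{lemma}

\begin{proof}
    By definition, $0\in\tconv(V(S))$ means that there are $\lambda_e\in\TT$
    with
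    \[
        \max_{e\in S}\,\bigl(\lambda_e+V_i(e)\bigr) \ = \ 0
        \qquad\text{for } i=1,\dots,d+1 .
    \]
    These equations force $\lambda_e\le -m(e)$, and they remain true when each
    $\lambda_e$ is raised to $-m(e)$. For these values, the $i$-th equation
    says that $S$ meets $A_i$.
\end{proof}

\subsection{Greedy transversals}\label{sub:greedy}

In terms of sectors, the hypothesis of Theorem~\ref{thm:main} is that every set
$B\cup C$ meets all of them, and the goal is a basis that meets all of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Suppose that a sector $A$ contains no basis. Then $E\setminus A$ meets
    every basis, so it contains a cocircuit $C$. For every basis $B$, the set
    $B\cup C$ meets $A$ while $C$ does not. Hence every basis meets $A$, and we
    may ignore this sector.

    At most $d+1$ sectors remain, and each contains a basis. Start with
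    $I=\emptyset$ and add one element from each of them in turn, keeping $I$
    independent. The augmentation axiom allows this, because $|I|\le d<\rho(E)$
    before each step. Any basis $B_0\supseteq I$ meets all sectors.
\end{proof}

\begin{remark}
    The first paragraph uses the defining property of a blocking
    pair~\cite{EF}, and the second is an elementary case of Rado's theorem on
    independent transversals~\cite{Rado}. Loho and
    Sanyal~\cite[Sect.~4.1]{LS} already relate the problem to Rado's theorem
    for generic configurations, where the sectors are disjoint. In general,
    \eqref{eq:BC} does not even provide distinct representatives for all
    sectors. For instance, let $d=2$, let $E=\{1,2,3\}$ be independent, and
    put $V(1)=(0,0)$ and $V(2)=V(3)=(-1,-1)$. Then~\eqref{eq:BC} holds and
    $A_1=A_2=\{1\}$. This is why some sectors are set aside first.
\end{remark}

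\subsection{Rank conditions}\label{sub:rank}

We first check that Theorem~\ref{thm:main} covers all ranks for which it can
hold.

\begin{example}\label{ex:rank}
    Let $u_1,\dots,u_d$ be the ordinary unit vectors of $\RR^d$ and let
    $u_{d+1}=(-1,\dots,-1)$. For $r\le d$, let $E$ consist of $r$ disjoint
    copies of $\{u_1,\dots,u_{d+1}\}$, and let $V$ be the obvious map. Take the
    matroid of rank $r$ whose bases contain one element of each copy; its
    cocircuits are the copies. The sector $A_i$ is $V^{-1}(u_i)$. Every
    cocircuit meets all sectors, so~\eqref{eq:BC} holds, but a basis meets at
    most $r<d+1$ of them.
\end{example}

If the hypothesis is phrased as Kalai and Meshulam phrase it, then the same
argument works in every rank. It also lets us prescribe an element of $B_0$.

\begin{theorem}\label{thm:rank}
    Let $M$ be any matroid on $E$ and let $V:E\to\TT^d$. Suppose that
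    $0\in\tconv(V(S))$ whenever $\rho(S)=\rho(E)$ and
    $\rho(E\setminus S)\le d$. Then $0\in\tconv(V(B_0))$ for some basis $B_0$.
    If $\{e\}$ is independent, then $B_0$ can be chosen to contain $e$.
\end{theorem}

\begin{proof}
    Let $A$ be a sector of rank at most $d$. By Lemma~\ref{lem:sectors} we have
    $0\notin\tconv(V(E\setminus A))$, so the hypothesis gives
    $\rho(E\setminus A)<\rho(E)$. Thus every basis meets $A$. Each of the other
    sectors contains an independent set of size $d+1$, and we meet them
    greedily as before. To prescribe $e$, start with $I=\{e\}$ and skip the
    sectors containing $e$. There is at least one such sector, so again
    $|I|\le d$ before each step.
\end{proof}

If $\rho(E)\ge d+1$, then every set $S$ as in Theorem~\ref{thm:rank} contains a
basis and meets all bases, so it contains some $B\cup C$. Hence~\eqref{eq:BC}
implies the hypothesis of Theorem~\ref{thm:rank}. In particular, we recover the
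refinement of Theorem~\ref{thm:main} with a prescribed element that is noted
in~\cite[Sect.~2.2]{LS}.

\section{Consequences and a question}\label{sec:end}

\subsection{All tropical instances}

Question~3 of~\cite{LS} asks for natural instances of the theorem of Kalai and
Meshulam. For its tropical counterpart we can list all instances.

\begin{proposition}\label{prop:instances}
    Condition~\eqref{eq:BC} holds if and only if every sector contains a basis
    or a cocircuit. Any sets $A_1,\dots,A_{d+1}$ with union $E$ are the sectors
    of some $V:E\to\TT^d$.
\end{proposition}

\begin{proof}
    Under~\eqref{eq:BC}, we saw that a sector containing no basis meets every
    basis, so it contains a cocircuit. Conversely, every basis meets every
    cocircuit, so a set containing one or the other meets every $B\cup C$. For
    the second claim, which is also used in~\cite[Sect.~2.4]{LS}, take
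    $V_i=\mathbf 1_{A_i}-\mathbf 1_{A_{d+1}}$, where $\mathbf 1_A$ is the
    indicator function of $A$.
\end{proof}

\subsection{Greedoids}

Loho and Sanyal show that their exchange step is available only for the bases
of a matroid~\cite[Prop.~2.4]{LS}. The proof in Section~\ref{sub:greedy} needs
less, since it never uses that $\Ind$ is closed under subsets. Dropping this
axiom gives the definition of a \Def{greedoid}~\cite{KLS}. So
Theorem~\ref{thm:main} holds for greedoids with the same proof, provided that
bases and cocircuits are defined as in Section~\ref{sec:intro}.

This gives new families of bases. For example, the sets $\emptyset$, $\{2\}$,
$\{3\}$, $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ form a greedoid in which the element
$2$ of the basis $\{1,2\}$ cannot be exchanged for any element of the basis
$\{3,4\}$. We do not know what happens in classical convexity.

\begin{question}
    Does Theorem~\ref{thm:main} remain true for greedoids if $\TT^d$ and
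    $\tconv$ are replaced by $\RR^d$ and $\conv$?
\end{question}

\end{document}
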